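\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Bern}{Bern}

\title{Exact Identifiability Conditions for Nonparametric\\ Latent Structure Models below Kruskal's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a mixture of $m$ product measures determines its components. Lyu and Yang gave a sufficient condition, which holds when $2m-1$ variables separate the components, and left open the problem of finding an intrinsic and necessary one. We give a necessary and sufficient condition for overlapping components as soon as $m+1$ variables separate them, and more generally under a rank hypothesis weaker than the Lovitz--Petrov criterion. In this range, global identifiability is equivalent to nonsingularity of the Jacobian. It fails exactly when some $s$ components are interpolated by a rational curve of degree at most $2s-2$. The threshold $m+1$ is optimal for every $m\ge6$. The proof rests on an inverse theorem for vanishing sums of product tensors.
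\end{abstract}

\section{Introduction}
A latent structure model explains the dependence among many observed variables by one hidden class label, given which the variables are independent. With $m\ge2$ classes and $d$ variables, the observed distribution is
\begin{equation}\label{eq:model}
\mu=\sum_{k=1}^m x_k,\qquad x_k=\pi_k\,\mu_{k1}\otimes\cdots\otimes\mu_{kd},
\end{equation}
where the weights $\pi_k$ are positive and sum to one, and the $\mu_{kj}$ are arbitrary probability measures on $\R$. The classes can be estimated only if $\mu$ determines them.

\begin{definition}[Identifiability]
The mixture \eqref{eq:model} is \emph{identifiable} if every representation of $\mu$ of this form has the terms $x_1,\dots,x_m$, in some order. It is \emph{algebraically identifiable} if this holds for every representation of $\mu$ as a sum of at most $m$ nonzero products of finite signed measures.
\end{definition}

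\subsection{Limits of the Known Identifiability Conditions}
Let $\kappa_j$ be the largest integer such that any $\kappa_j$ of $\mu_{1j},\dots,\mu_{mj}$ are linearly independent. Variable $j$ is \emph{separable} if $\kappa_j\ge2$, that is, if these measures are distinct. Building on \cite{Kru77,AMR09}, the main theorem of Lyu and Yang \cite{LY25} proves identifiability when some partition $J_1,J_2,J_3$ of the variables satisfies
\begin{equation}\label{eq:LY}
\sum_{i=1}^3\min\Big\{m,\,1+\sum_{j\in J_i}(\kappa_j-1)\Big\}\ge2m+2 .
\end{equation}
In particular, $2m-1$ separable variables suffice. They point out that \eqref{eq:LY} depends on a partition and is not necessary.

The partition can be removed by known results on tensors. Sidiropoulos and Bro \cite{SB00} require only $\sum_j(\kappa_j-1)\ge2m-1$, and the following criterion contains theirs. For $S\subseteq[m]$, put
\[
r_j(S)=\dim\Span\{\mu_{kj}:k\in S\},\qquad \Delta(S)=\sum_{j=1}^d\big(r_j(S)-1\big).
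\]

\begin{theorem}[Lovitz--Petrov \cite{LP23}]\label{thm:LP}
If $\Delta(S)\ge2|S|-1$ whenever $|S|\ge2$, then $\mu$ is algebraically identifiable.
\end{theorem}

These bounds cannot be lowered \cite{Der13}. The standard statistical obstruction is the following.

\begin{example}[Rasch mixtures]\label{ex:rasch}
Let $\mu_{kj}$ be proportional to $\delta_0+b_jt_k\delta_1$, with $b_j>0$ and distinct $t_k>0$. Every variable is separable, but the mixture is not identifiable when $d\le2m-2$; see \cite{LCG91}. Binomial mixtures are a special case.
\end{example}

To go below the bound, one must therefore describe the exceptions. In Example~\ref{ex:rasch}, the components lie on a curve of low degree. We show that, down to $m+1$ separable variables, such curves account for all exceptions.

\subsection{Related Work beyond Kruskal's Bound}
Grouping variables \cite{COV17,LP23} and using compound matrices \cite{DD13} certify many mixtures outside Theorem~\ref{thm:LP}. So does the criterion of Wang and Yuan \cite{WY26a}, which exploits the supports of nonnegative factors. These are sufficient conditions. For finite alphabets and rational input of length $L$, Wang and Yuan \cite{WY26b} decide identifiability in all cases, in time $G(m)L^{O(m^2)}$ for a computable function $G$. The usual test in latent class analysis is the rank of the Jacobian \cite{Goo74}, which in general certifies only local identifiability.

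The closest precedent for our approach is due to Angelini, Chiantini and Vannieuwenhoven \cite{ACV18}. They treat symmetric tensors of order four at the first rank beyond the grouped Kruskal bound. They use Castelnuovo's lemma to trace nonuniqueness to a rational normal curve, detect it by tangent spaces, and predict similar results in other cases. We also draw on the classification of critical pairs of codes by Mirandola and Z\'emor \cite{MZ15}.

\subsection{Our Contributions}
\begin{itemize}
\item \emph{A necessary and sufficient condition.} Theorem~\ref{thm:main} characterizes identifiability in a range that contains those of \eqref{eq:LY} and Theorem~\ref{thm:LP}, and also every mixture with $m+1$ separable variables. The condition is the nonsingularity of one matrix of order at most $m^2d$.
\item \emph{Optimality of the range.} The characterization fails with $m$ separable variables, and it fails one step below our general bound on the $\kappa_j$ (Proposition~\ref{prop:sharp}).
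\item \emph{An inverse theorem.} Theorem~\ref{thm:inverse} describes the vanishing sums of product tensors that come close to the Lovitz--Petrov bound. It assumes neither symmetry nor general position.
\end{itemize}
Section~\ref{sec:stab} deduces Lipschitz stability of the components.

\medskip\noindent\textbf{Notations.}
We write $[m]=\{1,\dots,m\}$ and $E_j=\Span\{\mu_{kj}:k\in[m]\}$. Product tensors are nonzero by convention. Polynomials in $\zeta$ may have vector coefficients. For subspaces $V,W$ of an algebra, $VW$ is the span of all products $vw$.

\section{Model Identifiability below Kruskal's Bound}\label{sec:main}
Our hypothesis gives extra credit to variables whose marginals are in general position.

\begin{definition}[Uniform variables]
Variable $j$ is \emph{uniform on $S$} if $2\le r_j(S)<|S|$ and any $r_j(S)$ of the measures $\mu_{kj}$, $k\in S$, are linearly independent. Let $\nu(S)$ be the number of such variables.
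\end{definition}

We assume that
\begin{equation}\tag{H}\label{H}
\Delta(S)+\max\{\nu(S),2\}\ge2|S|+1\qquad\text{for all }S\subseteq[m]\text{ with }|S|\ge2 .
\end{equation}
The obstruction is defined as follows.

\begin{definition}[Short curve]
A \emph{short curve} consists of a set $S\subseteq[m]$ with $|S|\ge2$, distinct real numbers $(t_k)_{k\in S}$, and nonzero polynomials $P_j\in E_j[\zeta]$ such that
\[
P_j(t_k)\in\R\,\mu_{kj}\quad(k\in S,\ j\in[d]),\qquad \sum_{j=1}^d\deg P_j\le2|S|-2 .
\]
\end{definition}

The value $P_j(t_k)=0$ is allowed. Allowing coefficients in a larger space changes nothing, since we may apply a projection onto $E_j$ that does not annihilate $P_j$. If $P_j$ vanishes at $b$ of the $t_k$, then the remaining $\mu_{kj}$ span at most $\deg P_j-b+1$ dimensions. Hence
\begin{equation}\label{eq:deg}
\deg P_j\ge r_j(S)-1 .
\end{equation}

\begin{definition}[Regularity and overlap]
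Let $\cT_k$ be the span of the tensors obtained from $x_k$ by replacing one factor $\mu_{kj}$ with an element of $E_j$. The mixture is \emph{regular} if the sum $\cT_1+\dots+\cT_m$ is direct. Its components \emph{overlap} if $\mu_{kj}\le C\mu_{lj}$ for some constant $C$ and all $k,l,j$.
\end{definition}

Regularity says that the Jacobian of the parametrization is injective when the $j$-th marginals vary in $E_j$. For finite alphabets, overlap holds whenever all conditional probabilities are positive.

\begin{theorem}\label{thm:main}
Under \eqref{H}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is algebraically identifiable;
\item[(ii)] $\mu$ is regular;
\item[(iii)] $\mu$ has no short curve.
\end{enumerate}
These conditions imply that $\mu$ is identifiable. Conversely, if they fail and the components overlap, then the representation \eqref{eq:model} lies on a nonconstant continuous path of such representations of $\mu$, and $\mu$ is not identifiable.
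\end{theorem}

Let $\kappa(\mu)$ be the sum of the $\kappa_j$ over the separable variables.

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:main} applies if $\kappa(\mu)\ge2m+2$, and also if $\kappa(\mu)=2m+1$ and every $\kappa_j<m$. In particular, it applies whenever at least $m+1$ variables are separable.
\end{corollary}

The hypothesis of Theorem~\ref{thm:LP} implies \eqref{H} and, by \eqref{eq:deg}, excludes short curves. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:LP} and the criterion \eqref{eq:LY}. To test regularity, choose a basis of product tensors in each $\cT_k$ and form their joint Gram matrix. It has order at most $m^2d$, and its entries are products of inner products in the spaces $E_j$. For rational input in our range, this decides the identifiability of overlapping components in polynomial time.

\begin{example}
Let $m=4$, $d=5$ and $\mu_{kj}=\Bern(\alpha_{kj})$ with $0<\alpha_{kj}<1$, all variables being separable. A short curve must have $S=[4]$ and degree one in at least four variables. The fifth variable can always be interpolated in degree at most two. So the mixture is identifiable unless four of the five quadruples $(\alpha_{1j},\dots,\alpha_{4j})$ have the same cross-ratio, in which case it is not.
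\end{example}

The numerical bounds and the overlap assumption are all needed.

\begin{proposition}\label{prop:sharp}
There are regular, nonidentifiable mixtures with overlapping components and no short curve
\begin{enumerate}
\item[(a)] with $\kappa(\mu)=2m+1$, for every $m\ge5$;
\item[(b)] with $d=m$ separable Bernoulli variables, so that $\kappa(\mu)=2m$, for every $m\ge6$.
\end{enumerate}
Without overlap, a mixture satisfying \eqref{H} can have a short curve and still be identifiable.
\end{proposition}

The main tool concerns identities $\sum_{z\in Z}x_z=0$ among nonzero tensors. Write $x_F=\sum_{z\in F}x_z$. The identity is \emph{minimal} if $x_F\ne0$ for every nonempty proper subset $F$. A minimal identity of product tensors is \emph{primitive} if no $x_F$ with $2\le|F|\le|Z|-2$ is a product tensor. Let $r_j$ be the dimension of the span of the $j$-th factors. Put $r_j^*=r_j$ if $r_j\ge2$, and $r_j^*=0$ otherwise.

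\begin{theorem}[Inverse theorem]\label{thm:inverse}
Suppose that a primitive identity of $N$ real product tensors has $\sum_jr_j^*\ge N+1$. Then there are distinct real numbers $t_z$ and polynomials $P_j$ with $\sum_j\deg P_j\le N-2$ such that
\[
x_z=\frac{P_1(t_z)\otimes\cdots\otimes P_d(t_z)}{\omega'(t_z)},\qquad \omega(\zeta)=\prod_z(\zeta-t_z).
\]
\end{theorem}

Every such identity is thus an instance of the residue theorem.

\medskip\noindent\textbf{Proof Sketch.}
For Theorem~\ref{thm:inverse}, we merge two variables whenever this does not decrease $\sum_jr_j^*$. When no merger is possible, a form of Castelnuovo's lemma supplies the parameters $t_z$. A rank inequality for rational matrices then separates the merged variables again.

For Theorem~\ref{thm:main}, a second representation yields a minimal identity, which we cut into a tree of primitive ones. The uniform variables force one piece to satisfy Theorem~\ref{thm:inverse}, and this gives a short curve. A dependence among the $\cT_k$ is treated by a similar merging argument in an algebra with nilpotent elements. Conversely, a short curve yields a path of representations by residues. Complete proofs are in Appendices~\ref{app:pre}--\ref{app:sharp}.

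\section{Stability of the Components}\label{sec:stab}
The perturbation theorem of \cite{LY25} uses $2m-1$ incoherent variables. Theorem~\ref{thm:main} gives a linear error bound throughout our range, although without an explicit constant.

\begin{corollary}
Assume \eqref{H} and regularity. There is a constant $C_\mu$ such that every mixture $\tilde\mu$ of the form \eqref{eq:model} satisfies, after relabeling,
\[
|\tilde\pi_k-\pi_k|+\|\tilde\mu_{kj}-\mu_{kj}\|_{\rm TV}\le C_\mu\|\tilde\mu-\mu\|_{\rm TV}\qquad\text{for all }k,j.
\]
\end{corollary}

\begin{proof}
Put $\delta=\|\tilde\mu-\mu\|_{\rm TV}$. Discretize each variable by a finite partition whose probabilities determine the elements of $E_j$. The discretized mixture satisfies \eqref{H} and is regular, so it is algebraically identifiable. Its parameter space, with zero weights allowed, is compact, and the Jacobian is injective at the true parameter. The discretized parameters therefore differ by $O(\delta)$ after relabeling.

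Fix $j$. By regularity, the tensors $\bigotimes_{i\ne j}\mu_{li}$, $l\in[m]$, are linearly independent. Choose a function of the other discretized variables whose integral against the $l$-th tensor is $\mathbf 1\{l=k\}$. Integrating it against $\tilde\mu-\mu$ gives $\|\tilde\pi_k\tilde\mu_{kj}-\pi_k\mu_{kj}\|_{\rm TV}=O(\delta)$.
\end{proof}

\section{Discussion}
With $m+1$ separable variables and overlapping components, local and global identifiability coincide, and neither depends on the weights. Two questions remain.
\begin{itemize}
\item \emph{Fewer variables.} We give no criterion outside \eqref{H}. The example in Proposition~\ref{prop:sharp}(b) lies on a curve of arithmetic genus one. It is natural to ask how far curves of small genus account for the remaining exceptions.
\item \emph{Components that do not overlap.} Theorem~\ref{thm:main} is then exact for algebraic identifiability, but only sufficient for identifiability. An exact structural criterion would have to use support information, as in \cite{WY26a}.
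\end{itemize}

\appendix
\section{Preliminaries}\label{app:pre}
\subsection{Minimal identities}
Only finitely many measures occur in each argument, so all vector spaces are finite dimensional. The \emph{$j$-th factor span} of a tensor is the span of its contractions in all the other variables.

We use two known bounds. If matrices $M_z$ sum to zero, and their column and row spaces span $\beta$ and $\gamma$ dimensions, then Sylvester's inequality gives $\beta+\gamma\le\sum_z\rank M_z$. The splitting theorem of \cite{LP23} gives, for a minimal identity of $N$ product tensors,
\begin{equation}\label{eq:split}
\sum_j(r_j-1)\le N-2 .
\end{equation}

If $x_F$ is a product tensor in a minimal identity, we can \emph{cut at $F$}. This produces the identities $\sum_{z\in F}x_z-x_F=0$ and $\sum_{z\notin F}x_z+x_F=0$. Both are minimal, because a vanishing subsum or its complement avoids the new term.

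The \emph{blocks} of a family of nonzero vectors are the parts of the finest partition whose spans form a direct sum. The blocks \emph{modulo $a$} are those of the nonzero images in the quotient by $\R a$.

\begin{lemma}\label{lem:block}
Let $\sum_{z\in Z}a_z\otimes M_z=0$ be minimal, where $M_z$ is a matrix of rank $\rho_z$. Let $\alpha,\beta,\gamma$ be the dimensions spanned by the $a_z$, by the columns and by the rows. Then
\[
\alpha+\beta+\gamma\le1+\sum_z\rho_z .
\]
Suppose equality holds, $0\ne a\in\Span\{a_z\}$, and $K$ is a block of $(a_z)$ modulo $a$. Then the terms in $K$ form a minimal identity modulo $a$, so $|K|\ge2$, and their sum is $a\otimes M_K$ with $\rank M_K\le1$.
\end{lemma}

\begin{proof}
We induct on $\alpha$. The case $\alpha=1$ is Sylvester's inequality. Otherwise, given $a$, let $F=\{z:a_z\in\R a\}$, and rescale so that $a_z=a$ on $F$. Modulo $a$, partition $Z\setminus F$ into minimal identities $K_i$, with dimensions $\alpha_i,\beta_i,\gamma_i$. The sum over $K_i$ is $a\otimes M_{K_i}$. Put $\varrho_i=\rank M_{K_i}$.

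Sylvester's inequality for $\sum_iM_{K_i}+\sum_FM_z=0$ bounds its column and row dimensions by $\beta_0+\gamma_0\le\sum_i\varrho_i+\sum_F\rho_z$. The columns of $M_{K_i}$ are counted in both $\beta_0$ and $\beta_i$. Hence $\beta\le\beta_0+\sum_i(\beta_i-\varrho_i)$, and likewise for $\gamma$. Also $\alpha\le1+\sum_i\alpha_i$. By induction,
\[
\alpha+\beta+\gamma\le1+\sum_z\rho_z-\sum_i(\varrho_i-1).
\]
Unless $K_1=Z$, minimality gives $\varrho_i\ge1$ for all $i$. Taking $a=a_z$ proves the bound. If equality holds and $K_1\ne Z$, then all $\varrho_i=1$ and $\alpha-1=\sum_i\alpha_i$. A direct-sum splitting of $K_i$ would produce a vanishing subsum, so the $K_i$ are the blocks. If $K_1=Z$, then $Z$ is the only block and $M_Z=0$.
\end{proof}

\subsection{Products of subspaces}
An \emph{algebra} means a finite product $A=\prod_kA_k$, where each $A_k$ is $\R$ or $\R[\epsilon]/(\epsilon^2)$. In the second case, $k$ is a \emph{double point}. The \emph{value} $a(k)$ is the constant term of $a$ in $A_k$. The \emph{support} of $a$ is the set of $k$ at which its image in $A_k$ is nonzero. A subspace is \emph{scalar at $k$} if its image in $A_k$ lies in $\R$. Every ideal is principal. An element generates $A$ exactly when it is nonscalar in every two-dimensional quotient. We write $\cP_e(t)=\Span\{1,t,\dots,t^e\}$.

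Let $N=\dim A$. Fix a functional $\lambda$ for which the pairing $\lambda(ab)$ is nondegenerate, and use this pairing to define $V^\perp$. Suppose $t$ generates $A$ and has minimal polynomial $\omega$. Write $\lambda(a/(\zeta-t))=p_a(\zeta)/\omega(\zeta)$. The map $a\mapsto p_a$ is injective and $p_{ta}\equiv\zeta p_a$ modulo $\omega$. Hence $p_a(t)=\theta a$ for a fixed unit $\theta$. Expansion at infinity gives
\begin{equation}\label{eq:dual}
\cP_e(t)^\perp=\{a:\deg p_a\le N-2-e\}=\theta^{-1}\cP_{N-2-e}(t).
\end{equation}

\begin{lemma}\label{lem:rational}
Let $t\in A$ and $D\ge0$, and let $W,U$ be subspaces with $\lambda(WU\cP_D(t))=0$. Let $\rho$ be the rank over $\R(\zeta)$ of the form $\lambda(wu/(\zeta-t))$ on $W\times U$. Then
\[
\dim W+\dim U+\rho D\le N .
\]
Suppose also that $t$ generates $A$, that $W$ and $U$ contain units, that $D\ge1$, and that $\dim W+\dim U+D\ge N$. Then equality holds, and $W=g\cP_{\dim W-1}(t)$ and $U=h\cP_{\dim U-1}(t)$ for units $g,h$.
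\end{lemma}

\begin{proof}
Put $W_i=W\cP_i(t)$ and $\delta=\dim W_{D+1}/W_D$. Multiplication by $t$ maps $W_i/W_{i-1}$ onto $W_{i+1}/W_i$. Hence $\dim W+\delta D\le\dim W_D\le N-\dim U$. Extend the form to $W_{D+1}\times U$. It vanishes on $(\zeta-t)W_D$, which has codimension $\delta$ over $\R(\zeta)$. Thus $\rho\le\delta$.

Under the further assumptions, $\rho=1$. By Gauss's lemma, $p_{wu}=P_wQ_u$ for polynomials depending linearly on $w$ and $u$. By \eqref{eq:dual}, their maximal degrees $e,f$ satisfy $e+f\le N-2-D$. Fixing a unit $u$ in $\theta wu=P_w(t)Q_u(t)$ gives $W\subseteq g\cP_e(t)$. Likewise $U\subseteq h\cP_f(t)$. Both $g$ and $h$ are units, and comparing dimensions finishes the proof.
\end{proof}

A subspace $V$ is \emph{in general position} if every ideal $I$ satisfies $V\cap I=0$ or $V+I=A$. Then $V^\perp$ is also in general position. The next lemma is a form of Castelnuovo's lemma; compare \cite{MZ15} for algebras without double points.

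\begin{lemma}\label{lem:cast}
Let $d\ge3$, and let $V_1,\dots,V_d$ contain $1$, have dimension at least two, and satisfy $\lambda(V_1\cdots V_d)=0$. Suppose $V_1$ is in general position and $\dim V_1V_j\le\dim V_1+\dim V_j-1$ for all $j\ge2$. Then there are a generator $t$ of $A$ and units $g_j$ such that $V_j=g_j\cP_{\dim V_j-1}(t)$ for all $j$.
\end{lemma}

\begin{proof}
Put $W=V_2$ and $U=(V_1V_2)^\perp\supseteq V_3$. Let $p,q,r$ be the dimensions of $V_1,W,U$, so that $p+q+r\ge N+1$. Choose an ideal $I=aA$ of codimension $p-2$. Then $V_1+I=A$.

Multiplication by $a$ identifies $A'=A/I^\perp$ with $I$. Under this identification, the plane $V_1\cap I$ is in general position in $A'$. It therefore has the form $b\Span\{1,t'\}$, where $b$ is a unit and $t'$ generates $A'$. Since $W,U\subseteq WU\subseteq V_1^\perp$ and $V_1^\perp\cap I^\perp=0$, these three spaces inject into $A'$. Apply Lemma~\ref{lem:rational} in $A'$, with $D=1$ and the functional $\lambda(ab\,\cdot)$. We get $p+q+r=N+1$, and the images of $W$ and $U$ are unit multiples of $\cP_{q-1}(t')$ and $\cP_{r-1}(t')$.

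Thus $\dim WU=q+r-1$, and so $WU=V_1^\perp$. Moreover, $W$ and $U$ are identified with spaces of binary forms, in such a way that a product in $A$ depends only on the product of the forms. Choose general linear forms $\ell,\ell'$. Let $w_i\in W$ and $u_i\in U$ correspond to $\ell^{q-1-i}\ell'^i$ and $\ell^{r-1-i}\ell'^i$. Powers of linear forms span, so $w_0$ and $u_0$ are units. We have $w_{i+1}u_0=w_iu_1$ and $u_{i+1}w_0=u_iw_1$. With $t=w_1/w_0=u_1/u_0$, it follows that
\[
V_1^\perp=w_0u_0\cP_{q+r-2}(t).
\]
This space is in general position, so it maps onto every two-dimensional quotient. Hence $t$ generates $A$, and $V_1=g_1\cP_{p-1}(t)$ by \eqref{eq:dual}. For each $j\ge2$, now apply Lemma~\ref{lem:rational} to $V_j$ and $g_1(V_1V_j)^\perp$ with $D=p-1$.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $V,W$ contain $1$, have dimension at least two, and satisfy $\dim VW\le\dim V+\dim W-1$. Suppose $vw\ne0$ for all nonzero $v\in V\otimes\C$ and $w\in W\otimes\C$. Then $V$ and $W$ are scalar at the same double points. If $V$ generates $A$, then $W$ is in general position.
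\end{lemma}

\begin{proof}
Hopf's lemma states that a bilinear map $\C^p\times\C^q\to\C^n$ without zero divisors has $n\ge p+q-1$ \cite[Chapter III]{ACGH85}. So if an ideal $I$ has $W\cap I\ne0$, then $\dim(VW\cap I)\ge\dim(W\cap I)+\dim V-1$. Consequently $VW$ and $W$ have the same image in $A/I$. Taking $A/I=A_k$, and using symmetry, gives the first claim. If $V$ generates $A$, the image of $W$ is an ideal containing $1$. This gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:inverse}}
Call a minimal identity $\sum_za_z\otimes b_z\otimes c_z=0$ with $N$ terms \emph{critical} if $r_1+r_2+r_3=N+1$. Applying \eqref{eq:split} to both sides of a cut gives the following fact.
\begin{quote}
$(*)$ If $x_F$ is a product tensor in a critical identity, then in each variable the factors from $F$ and from $Z\setminus F$ span spaces that meet in exactly a line.
\end{quote}

\begin{lemma}\label{lem:three}
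In a primitive critical identity with $r_1,r_2,r_3\ge2$, any $r_1$ of the $a_z$ are linearly independent.
\end{lemma}

\begin{proof}
Fix a term $a_0\otimes b_0\otimes c_0$. By Lemma~\ref{lem:block}, each block modulo $a_0$ has at least two terms and sums to a product tensor. By primitivity it consists of all the other $N-1$ terms. Thus reduction modulo $a_0$ gives a critical identity of $N-1$ terms. The same holds modulo $b_0$ and modulo $c_0$. This proves the lemma when $r_1=2$. For $r_1\ge3$, it suffices by induction to show that the reduction modulo $a_0$ is primitive.

Otherwise, partition its terms into sets $F,G$ of size at least two whose sums are product tensors. Let $B_F,B_G,C_F,C_G$ be the spans of their second and third factors. By $(*)$, $B_F\cap B_G$ and $C_F\cap C_G$ are lines. If $b_0\in B_F\cap B_G$, the sum over $F$ would vanish modulo $b_0$, contradicting minimality of that reduction. So $b_0\notin B_F\cap B_G$, and likewise $c_0\notin C_F\cap C_G$.

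Contracting the first variable gives $b_0\otimes c_0\in B_F\otimes C_F+B_G\otimes C_G$. Hence $b_0\in B_F$ or $c_0\in C_G$, and also $b_0\in B_G$ or $c_0\in C_F$. After exchanging $F$ and $G$ if necessary, we obtain $b_0\in B_G$ and $c_0\in C_G$. The second and third factor spans of the original subsum $x_F$ then lie in the two lines. So $x_F$ is a product tensor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
We induct on $d$ and discard the variables with $r_j=1$. By Sylvester's inequality, $d\ge3$. Write $x_z=\lambda_z\bigotimes_jx_{zj}$. Let $V_j\subseteq\R^Z$ consist of the functions $z\mapsto\phi(x_{zj})$ with $\phi$ linear. Scale the factors so that $1\in V_j$. Then $\lambda(V_1\cdots V_d)=0$, where $\lambda(f)=\sum_z\lambda_zf(z)$.

\medskip\noindent\textbf{Case 1: $\dim V_1V_j\le r_1+r_j-1$ for all $j\ge2$.}
Let $u_{zj}$ be evaluation at $z$ on $(V_1V_j)^\perp$, and consider
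\[
\Sigma_j:\qquad\sum_z\lambda_z\,x_{z1}\otimes x_{zj}\otimes u_{zj}=0 .
\]
A linear map in the third variable sends $\Sigma_j$ term by term to our identity. So $\Sigma_j$ is minimal, and it is critical by \eqref{eq:split}.

Suppose $\Sigma_2$ is not primitive. By $(*)$, there are a vector $a$ and a block $K$ of $(x_{z1})$ modulo $a$ with $|K|\le N-2$. This block does not depend on $j$. Lemma~\ref{lem:block}, applied to every $\Sigma_j$, shows that $|K|\ge2$ and that all factor spans of $x_K$ are lines. This contradicts primitivity of our identity.

Lemma~\ref{lem:three} now shows that $V_1$ is in general position, so Lemma~\ref{lem:cast} applies. It gives $x_z=c_z\bigotimes_jP_j(t_z)$ with distinct $t_z$ and $\deg P_j=r_j-1$. It also gives $\sum_zc_zt_z^i=0$ for $i\le D=\sum_j(r_j-1)$. By Lagrange interpolation, $c_z=q(t_z)/\omega'(t_z)$ with $\deg q\le N-2-D$. Replace $P_1$ by $qP_1$.

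\medskip\noindent\textbf{Case 2: $\dim V_1V_2\ge r_1+r_2$, after relabeling.}
We merge the first two variables and prove a more general claim. Consider a minimal identity $\sum_{z=1}^nM_z\otimes p_z=0$. Here $M_z$ is a matrix of rank $\rho_z$ in variables $1,2$, and $p_z$ is a product tensor in the others. Let $r_1,r_2,r_{12}$ be the dimensions spanned by the columns, by the rows and by the matrices themselves. Assume that no subsum of between $2$ and $n-2$ terms is a product in all $d$ variables, and that
\begin{equation}\label{eq:excess}
r_1+r_2+\sum_{j\ge3}r_j^*>\sum_z\rho_z .
\end{equation}
\emph{We claim that every $\rho_z=1$, and that the conclusion of the theorem holds if $r_{12}\ge r_1+r_2$.}

We induct on $n$. Suppose a subsum of between $2$ and $n-2$ terms equals $M\otimes p$ with $p$ a product. Then $\rho=\rank M\ge2$. Cut there. Both pieces are shorter, inherit the assumption on subsums, and contain a matrix of rank $\rho$. By induction, both violate \eqref{eq:excess}. Their right sides add up to $\sum_z\rho_z+2\rho$. Their left sides add up to at least the left side of \eqref{eq:excess} plus $2\rho$, because the pieces share the columns and rows of $M$ and the factors of $p$. This contradicts \eqref{eq:excess}. So the merged identity, which has $d-1$ variables, is primitive.

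We may assume that some $\rho_z\ge2$ or that $r_{12}\ge r_1+r_2$, since otherwise there is nothing to prove. We first show that
\begin{equation}\label{eq:strict}
r_1+r_2+(n-r_{12})\le\sum_z\rho_z .
\end{equation}
This is immediate if all $\rho_z=1$, so suppose $\rho_{z_0}\ge2$. By \eqref{eq:excess} and Sylvester's inequality, the $p_z$ are not all parallel. The space of linear relations among the $M_z$ therefore has dimension $n-r_{12}\ge2$. Let $u_z$ be its coordinate functionals. A linear map sends each $u_z$ to $p_z$, so $\sum_zu_z\otimes M_z=0$ is minimal. If \eqref{eq:strict} fails, equality holds in Lemma~\ref{lem:block} for this identity. A block $K$ modulo $u_{z_0}$ then has $|K|\ge2$ and $\sum_KM_z\otimes p_z=M_K\otimes p_{z_0}$ with $\rank M_K=1$. Hence $|K|=n-1$ and $M_K=-M_{z_0}$, a contradiction.

Combining \eqref{eq:excess} and \eqref{eq:strict} gives $r_{12}+\sum_{j\ge3}r_j^*\ge n+1$. If $r_{12}=1$, all $M_z$ have the same rank $\rho=r_1=r_2\ge2$. Then \eqref{eq:split} gives $\sum_{j\ge3}r_j^*\le2(n-2)\le\rho(n-2)$, contrary to \eqref{eq:excess}. So $r_{12}\ge2$, and the induction on $d$ yields
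\[
M_z\otimes p_z=Q(t_z)\otimes P_3(t_z)\otimes\cdots\otimes P_d(t_z)/\omega'(t_z).
\]
Put $D=\sum_{j\ge3}\deg P_j$. Since $\deg P_j\ge r_j-1$, we have $2D\ge\sum_{j\ge3}r_j^*$. Moreover,
\[
Q(\zeta)/\omega(\zeta)=\sum_z\frac{c_zM_z}{\zeta-t_z}=O(\zeta^{-D-2}),\qquad c_z\ne0 .
\]
Expand each $c_zM_z$ into $\rho_z$ matrices of rank one. Apply Lemma~\ref{lem:rational} in $\R^{\sum_z\rho_z}$, with $\lambda$ the sum of the coordinates and $W,U$ given by the left and right vectors. This gives $r_1+r_2+D\rank Q\le\sum_z\rho_z$. By \eqref{eq:excess}, $\rank Q=1$. Gauss's lemma gives $Q=P_1\otimes P_2$, which proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
Throughout, $s=|S|$. Call $S$ \emph{exceptional} if $s=4$, three variables are uniform of rank three on $S$, and all others have rank one. Such a set carries a short curve. Indeed, take any distinct $t_k$. For each of the three variables, take a relation $\sum_kc_k\mu_{kj}=0$ and put $P_j=\sum_kc_k\mu_{kj}\prod_{l\ne k}(\zeta-t_l)$, which has degree at most two. When constructing a short curve, we may therefore assume that $S$ is not exceptional.

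\subsection{A short curve gives a path of representations}\label{app:path}
This subsection uses only that any two components differ in at least three variables, which is \eqref{H} for $s=2$.

Choose a short curve with $s$ minimal and then with minimal total degree. By \eqref{eq:deg}, $s\ge3$ and $P=\bigotimes_jP_j$ is nonconstant. Also, $P$ has no multiple zero at any $t_k$, for otherwise we could divide by $(\zeta-t_k)^2$ and remove $k$ from $S$.

Let $\omega=\prod_{k\in S}(\zeta-t_k)$. Choose $q$ of degree less than $s$ with $P(t_k)=q(t_k)\omega'(t_k)x_k$ for all $k\in S$. For small real $\eta$, define
\[
x_k(\eta)=x_k+\frac1{2\pi i}\oint_{t_k}\frac{\eta P(\zeta)}{\omega(\zeta)\,(\omega(\zeta)-\eta q(\zeta))}\,d\zeta ,
\]
where the contour is a fixed small circle around $t_k$. The integrand is $O(\zeta^{-2})$ at infinity, so $\sum_Sx_k(\eta)=\sum_Sx_k$.

Each $x_k(\eta)$ is a product tensor. If $P(t_k)\ne0$ and $\eta\ne0$, the residue at $t_k$ is $-x_k$. The other pole inside the circle is simple and real, and contributes a multiple of a value of $P$. If $P(t_k)=0$, the only pole is $t_k$. Its residue is a multiple of $P'(t_k)$, which differs from $x_k$ in at most one factor.

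The derivative $x_k'(0)\in\cT_k$ is the residue of $P/\omega^2$ at $t_k$. Suppose all these derivatives vanish. Then for every $k$ we have $P'(t_k)\in\R P(t_k)$ and $P(t_k)\ne0$. Hence $P_j'(t_k)\in\R\mu_{kj}$ for all $j,k$, and replacing a nonconstant $P_j$ by $P_j'$ lowers the degree. This is a contradiction. Therefore both (i) and (ii) fail.

The normalized factors of $x_k(\eta)$ lie in $E_j$ and tend to $\mu_{kj}$. Under overlap, they are probability measures for small $\eta$. This gives the path in the last assertion of the theorem.

\subsection{A second representation gives a short curve}\label{app:second}
Suppose (i) fails. As in \cite{LP23}, subtract the two representations, partition the result into minimal identities, and discard those that cancel a common term. One of the remaining identities consists of terms $x_k$, $k\in S$, with $s\ge2$, and at most $s$ other terms. Let $Z\supseteq S$ index its $N\le2s$ terms. By \eqref{eq:split}, $\Delta(S)\le2s-2$. So \eqref{H} gives $\Delta(S)+\nu(S)\ge2s+1$ and $s\ge3$.

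Cut repeatedly until every piece is primitive. The pieces form a tree, whose edges are the inserted pairs of terms. If piece $p$ has $n_p$ terms and ranks $r_j^p$, then $\sum_p(n_p-2)=N-2$. Put $\sigma_j=\sum_p(r_j^p-1)$. By \eqref{eq:split}, $\sum_j\sigma_j\le N-2$. Adjacent pieces share a factor in each variable. Hence $r_j(S)\le\sigma_j+1$, and every edge splits $Z$ into sets $F$ and $Z\setminus F$ whose ranks satisfy
\begin{equation}\label{eq:edge}
r_j(F)+r_j(Z\setminus F)\le\sigma_j+2 .
\end{equation}
Call $j$ \emph{tight} if it is uniform on $S$ and $r_j(S)=\sigma_j+1$. If there are $a$ tight variables, then $\sum_j\sigma_j+a\ge\Delta(S)+\nu(S)\ge2s+1$. In particular, $a\ge3$.

Suppose some edge has at least two elements of $S$ on each side. Then \eqref{eq:edge} and uniformity force $r_j(S)=s-1$ for every tight $j$. Thus $3(s-2)\le\Delta(S)\le2s-2$, and $S$ is exceptional. We may therefore orient every edge toward a side containing at least $s-1$ elements of $S$.

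Take a piece with no outgoing edge. Its terms are $x_{F_1},\dots,x_{F_n}$, where the $F_i$ partition $Z$ and each contains at most one element of $S$. For tight $j$, any $s-1$ elements of $S$ have rank $r_j(S)$, so \eqref{eq:edge} gives $r_j(F_i)=1$. Every tight variable therefore has rank at least two on this piece. Applying \eqref{eq:split} to the other pieces, we find that this piece satisfies
\[
\sum_jr_j^*\ge\sum_j\sigma_j-(N-n)+a\ge n+1 .
\]
Theorem~\ref{thm:inverse} interpolates the $x_{F_i}$ at distinct parameters $t_i$, with total degree at most $n-2$. If $k\in S\cap F_i$, then \eqref{eq:split} shows that the factors of $x_k$ and $x_{F_i}$ are parallel in all but at most $|F_i|-1$ variables. In those variables, multiply $P_j$ by $\zeta-t_i$. The total degree is now at most $N-2\le2s-2$, so we have a short curve.

\subsection{A singular Jacobian gives a short curve}
Suppose (ii) fails. By Appendix~\ref{app:second}, we may assume (i). Then
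\begin{equation}\label{eq:indep}
\text{for each $j$, the tensors }\textstyle\bigotimes_{i\ne j}\mu_{ki},\ k\in[m],\text{ are linearly independent},
\end{equation}
since a relation would allow us to perturb the $j$-th factors without changing $\mu$. Choose a minimal identity $\sum_{k\in S}\tau_k=0$ with $0\ne\tau_k\in\cT_k$. In this subsection, $r_j$ means $r_j(S)$.

\medskip\noindent\textbf{Step 1: Encode the identity in an algebra.}
Write
\[
\tau_k=c_k\bigotimes_j\mu_{kj}+\sum_j\mu_{k1}\otimes\cdots\otimes v_{kj}\otimes\cdots\otimes\mu_{kd},
\]
where each $v_{kj}$ has total mass zero. If at least two $v_{kj}$ are nonzero, let $k$ be a double point, with $\xi_{kj}=\mu_{kj}+\epsilon v_{kj}$ and $\lambda_k(a+b\epsilon)=c_ka+b$. Otherwise $\tau_k=\bigotimes_j\xi_{kj}$ is a product tensor, and we take $A_k=\R$ and $\lambda_k={\rm id}$. In this case at most one factor $\xi_{kj}$ is not parallel to $\mu_{kj}$. We call such a factor \emph{altered}.

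Put $A=\prod_kA_k$, $N=\dim A$, $\lambda=\sum_k\lambda_k$ and $\xi_j=(\xi_{kj})_k\in E_j\otimes A$. Let $V_j=\{\phi(\xi_j):\phi\in E_j^*\}$. After rescaling the $\xi_j$ and $\lambda$ by units, we have $1\in V_j$ and $\lambda(V_1\cdots V_d)=0$. At every double point, at least two of the $V_j$ are nonscalar. It follows that $\dim V_j$ is the dimension of the sum of the $j$-th factor spans of the $\tau_k$. If variable $j$ has $n_j$ altered factors, then
\begin{equation}\label{eq:altered}
N+\sum_jn_j\le2s,\qquad \dim V_j\ge r_j-n_j .
\end{equation}

\medskip\noindent\textbf{Step 2: Bound the growth of products.}
If $W$ is a product of some of the $V_i$ with distinct indices $i\ne j$, then
\begin{equation}\label{eq:kneser}
\dim WV_j\ge\dim W+\dim V_j-1 .
\end{equation}
We prove this by the transform used for linear forms of Kneser's theorem \cite{HLX02,MZ15}. Fix a unit $v\in V_j$. Consider the pairs of subspaces $(H,M)$ with
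\[
1\in H,\quad W\subseteq M,\quad HM\subseteq v^{-1}WV_j,\quad\dim H+\dim M=\dim V_j+\dim W.
\]
One such pair is $(v^{-1}V_j,W)$. Choose one with $\dim H$ minimal. For every unit $e\in M$, the pair $(H\cap e^{-1}M,\,M+eH)$ also qualifies, so $eH\subseteq M$. Units span $M$, so $HM\subseteq M$. If $\dim H=1$, then \eqref{eq:kneser} follows.

Otherwise the algebra generated by $H$ contains a nonzero nilpotent or a nontrivial idempotent $h$, and $hvW\subseteq WV_j$. Thus $\lambda(hv\bigotimes_{i\ne j}\xi_i)=0$. For nilpotent $h$, this contradicts \eqref{eq:indep}. Hence, if \eqref{eq:kneser} fails, every unit of $V_j$ lies in one of the finitely many subspaces $\{v\in V_j:hvW\subseteq WV_j\}$ with $h$ a nontrivial idempotent. One of these subspaces is $V_j$. Then $\lambda(hV_1\cdots V_d)=0$, which contradicts minimality.

\medskip\noindent\textbf{Step 3: Merge variables.}
By \eqref{eq:kneser}, $\sum_j(\dim V_j-1)\le N-2$. So $\Delta(S)\le2s-2$ by \eqref{eq:altered}, and \eqref{H} gives
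\begin{equation}\label{eq:budget}
\Delta(S)+\nu(S)\ge2s+1 .
\end{equation}
Let $G$ be the set of variables uniform on $S$ with $n_j=0$ and $\dim V_j=r_j$. For $j\in G$, an element of $V_j$ can be prescribed uniquely by its values at any $r_j$ points. Put $w_j=\dim V_j-1+\mathbf 1\{j\in G\}$. A uniform variable outside $G$ has $\dim V_j+n_j\ge r_j+1$, because $\dim V_j\ge\min\{r_j,s-n_j\}$ and $r_j<s$. Hence \eqref{eq:altered} and \eqref{eq:budget} give $\sum_jw_j\ge N+1$.

Set aside the variables with $\dim V_j=1$. For these, $P_j$ will be their common factor. As variable $1$, choose one outside $G$ if possible, and otherwise one of largest rank. Having formed $W_i=V_1\cdots V_i$, append any remaining variable $j$ with $\dim W_iV_j\ge\dim W_i+w_j$. The process stops at some $W=W_{i_0}$, leaving a set $R$ of variables. By \eqref{eq:kneser}, $R\subseteq G$ and $\dim WV_j=\dim W+r_j-1$ for $j\in R$. By construction,
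\begin{equation}\label{eq:greedy}
\dim W_i+\sum_{j>i}w_j\ge N+1+\mathbf 1\{1\notin G\}\qquad(1\le i\le i_0).
\end{equation}
On the other hand, \eqref{eq:kneser} gives $\dim W+\sum_R(r_j-1)\le N-1$. Thus $|R|\ge2$. If $|R|=2$, then all variables belong to $G$ and $r_1$ is the largest rank.

\medskip\noindent\textbf{Step 4: Pass to a subalgebra.}
Let $B$ be the algebra generated by the $V_j$, $j\in R$. Each of these spaces separates the points, so $B=\prod_kB_k$ with $B_k\in\{\R,A_k\}$. If $B_k\ne A_k$, then $W$ maps onto $A_k$. So for a general $w\in W$, the functional $\bar\lambda=\lambda(w\,\cdot)$ is nondegenerate on $B$. Define a $B$-linear map $A\to B$, $a\mapsto\bar a$, by $\bar\lambda(\bar ab)=\lambda(ab)$ for $b\in B$. Then
\[
1\in\bar W,\qquad\bar\lambda\Big(\bar W\prod_RV_j\Big)=0,\qquad\dim\bar WV_j\le\dim\bar W+r_j-1\quad(j\in R).
\]

We claim that $\dim\bar W\ge2$. Otherwise $\tau_k=\tau\otimes\sigma_k$ for all $k$, with one tensor $\tau$ in the merged variables. Their factor spans in $\tau$ all have dimension two. Hence every point is double and $W$ maps onto every $A_k$. The rank of $\tau_k$ between the merged variables and $R$ is then $\dim B_k$. So $B_k=\R$, and $\sigma_k$ is a multiple of $\bigotimes_R\mu_{kj}$. Applying \eqref{eq:split} to $\sum_k\sigma_k=0$ gives $\sum_Rr_j\le2s-4$.

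If $i_0\le2$, the merged variables contribute at most four to $\Delta(S)+\nu(S)$. If $i_0\ge3$, the contraction of $\tau$ with a functional $\phi$ in variable $j$ is a product or zero exactly when $\phi(\mu_{kj})=0$. Then $\mu_{kj}$ does not depend on $k$, and the merged variables contribute nothing. Neither do those set aside, since no factor is altered. This contradicts \eqref{eq:budget} and proves the claim.

\medskip\noindent\textbf{Step 5: An interpolation property.}
Let $T\subseteq S$. Let $J$ contain three variables of $G$, with spaces $V,V',V''$, the first two of dimension at least $|T|$. \emph{Then $\prod_JV_j$ restricts onto $\prod_{k\in T}C_k$, where $C_k\subseteq A_k$ is the subalgebra generated by the variables in $J$.}

To see this, work on $T$ only. Choose $a_k\in V$ and $b_k\in V'$ with value one at $k$ and zero at the other points. The product $a_kb_k$ is supported at $k$ and is a unit there. This suffices if $C_k=\R$, or if a variable other than these two is nonscalar at $k$. Otherwise, say that $V$ is nonscalar at $k$. Its elements with value zero at $k$ are spanned by the $a_l$, $l\ne k$, and by elements with all values zero. One of these, say $a$, is nonzero in $A_k$. If all values of $a$ are zero, then $ab_k$ is a nonzero nilpotent supported at $k$. If $a=a_l$, use $a_lb_kc$ instead, where $c\in V''$ has $c(l)=0$ and $c(k)=1$.

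\medskip\noindent\textbf{Step 6: Find the parameter.}
We show that Lemma~\ref{lem:cast} applies in $B$ to $\bar W$ and the $V_j$, $j\in R$, in a suitable order. Zero divisors are taken over $\C$.

\emph{Case $|R|\ge3$.} Fix $j^*\in R$ of largest rank, and let $j\in R\setminus\{j^*\}$. Suppose $vw=0$ with $0\ne v\in V_j$ and $w\in\bar W$. Then $w$ is supported on fewer than $r_j$ points. It is orthogonal to $\prod_RV_i$, so Step 5 gives $w=0$. Thus Lemma~\ref{lem:hopf} applies to $V_j$ and $\bar W$. At each double point of $B$, some variable other than $j^*$ is nonscalar. Therefore $\bar W$ and all these $V_j$ are nonscalar there. So $V_j$ generates $B$, and $\bar W$ is in general position, as required.

\emph{Case $R=\{j,j'\}$.} By \eqref{eq:greedy}, $\dim V_jV_{j'}\le N-\dim W\le r_j+r_{j'}-1$. If this pair has no zero divisors, Lemma~\ref{lem:hopf} shows that $V_{j'}$ generates $B$ and that $V_j$ is in general position, as required. So suppose $vv'=0$ with nonzero $v\in V_j$ and $v'\in V_{j'}$. The support of $v'$ has fewer than $r_j\le r_1$ points. If $i_0\ge2$, Step 5, applied to all variables except $j'$, gives the contradiction $v'=0$.

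It remains to consider $i_0=1$. Then there are three variables, say with $v\in V_2$ and $v'\in V_3$, and $r_1+r_2+r_3=N+1$. Every point is a zero of $v$ or $v'$, so $r_2+r_3\ge s+2$. Put $e_i=s-r_i+1$. Since $r_1$ is largest, $e_i+e_j\le s$ and $e_i<r_j$ for all $i\ne j$.

Let $\{i,j,l\}=\{1,2,3\}$, and let $f\in V_i$ have support of size $n$. The images of $V_j$ and $V_l$ in $A/\operatorname{Ann}(f)$ are orthogonal for $\lambda(f\,\cdot)$. Hence
\begin{equation}\label{eq:support}
\min\{n,r_j\}+\min\{n,r_l\}\le\dim fV_j+\dim fV_l\le\dim fA\le2n .
\end{equation}
If $n\le\min\{r_j,r_l\}$, equality holds throughout. Then the support of $f$ consists of double points, and an element of $V_j$ or $V_l$ whose values vanish on this support is zero in each of those factors $A_k$. This applies to $f=v'$.

For a set $C$ of size $e_i$, let $f_C\in V_i$ have nonzero values exactly on $C$. Call $C$ \emph{$i$-bad} if $f_C$ is zero in $A_k$ for some double point $k\notin C$. Any $e_2$-set disjoint from the support of $v'$ is $2$-bad. If $C$ is $i$-bad, then $\dim f_CA\le N-r_i=r_j+r_l-1$, so one minimum in \eqref{eq:support} equals $n$. Also $\dim f_CA\le n+e_i$, so the other minimum is at most $e_i$. Therefore $n=e_i$, and the equality case applies. Thus $f_C$ has support $C$, all points of $C$ are double, and every $e_j$-set disjoint from $C$ is $j$-bad for $j\ne i$. In particular, each variable has a bad set.

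Suppose $e_i+e_j<s$ for some $i\ne j$. Two $e_i$-sets differing in one element are then disjoint from a common $e_j$-set. So all $e_i$-sets are $i$-bad, and the same follows for the other two variables. In each variable, the $f_C$ with $k\notin C$ span the elements with value zero at $k$. Hence all three variables are scalar at every point, although double points exist. This is impossible.

Therefore all $e_i=s/2$. A bad set and its complement consist of double points, so $N=2s$ and no factor is altered. Now $3(s/2+1)=2s+1$, so $S$ is exceptional. We excluded this case.

\medskip\noindent\textbf{Step 7: Separate the merged variables.}
Lemma~\ref{lem:cast} gives $t\in B$ with distinct values $t_k$, and $\xi_j=g_jP_j(t)$ for $j\in R$. Here $g_j$ is a unit, and $P_j$ has degree $r_j-1$ and linearly independent coefficients. Consider
\[
\Phi(\zeta)=\lambda\Big(\frac{\xi_1\otimes\cdots\otimes\xi_d}{\zeta-t}\Big).
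\]
It is $O(\zeta^{-2})$ at infinity and has residue $\tau_k$ at $t_k$. We prove, for $i=i_0,\dots,1$, that
\begin{equation}\label{eq:factor}
\Phi=\Psi_i\otimes Q_i,\qquad Q_i=\bigotimes_{j>i}P_j ,
\end{equation}
where $\Psi_i$ is rational and the polynomials $P_j$ have no complex zeros. Write $D=\deg Q_i$.

For $i=i_0$, we have $\prod_RV_j=g\cP_D(t)$ with $g=\prod_Rg_j$. The quotient $(Q_i(\zeta)-Q_i(t))/(\zeta-t)$ has degree less than $D$ in $t$, and $\lambda(gW\cP_D(t))=0$. This gives \eqref{eq:factor}.

Now assume \eqref{eq:factor} for some $i\ge2$. Then $\Psi_i=O(\zeta^{-D-2})$, with poles only at the $t_k$. For a general functional $\phi$, put $p=\phi(Q_i)$. Then $p(t)$ and $u=\phi(\bigotimes_{j>i}\xi_j)/p(t)$ are units, and
\[
\Psi_i=\lambda\Big(\frac{u\,\xi_1\otimes\cdots\otimes\xi_i}{\zeta-t}\Big).
\]
Indeed, the difference of the two sides becomes a polynomial after multiplication by $p$. So it has no poles, and it vanishes at infinity. In particular, $\lambda(uW_{i-1}V_i\cP_D(t))=0$.

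Let $\rho$ be the rank of $\Psi_i$ between variable $i$ and the preceding variables. Lemma~\ref{lem:rational} gives $\dim W_{i-1}+\dim V_i+\rho D\le N$. For $j>i$, the span of the coefficients of $P_j$ contains the $j$-th factor span of every residue $\tau_k$. Hence $\deg P_j\ge\dim V_j-1\ge w_j/2$. By \eqref{eq:greedy}, we must have $\rho=1$. So $\Psi_i=\Psi_{i-1}\otimes P_i$, where the entries of $P_i$ are coprime polynomials. This completes the induction.

Let $\omega$ be the minimal polynomial of $t$, and put $P_1=\omega\Psi_1$. This is a polynomial, and $\omega\Phi=\bigotimes_jP_j$ has degree at most $N-2$. Its value at $t_k$ is a nonzero multiple of $x_k$ if $t$ is nonscalar at $k$. Otherwise it is a nonzero multiple of $\tau_k$, which is then a product tensor. So $P_j(t_k)\in\R\mu_{kj}$, except at altered factors. For each altered factor, multiply $P_j$ by $\zeta-t_k$. By \eqref{eq:altered}, the total degree is at most $2s-2$. This is a short curve, and Theorem~\ref{thm:main} is proved.\qed

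\subsection{Proof of Corollary~\ref{cor:main}}
Under either hypothesis, at least three variables are separable and $\kappa(\mu)-\max_j\kappa_j\ge m+2$. Fix $S$ with $s\ge2$. If two variables have $\kappa_j\ge s$, then $\Delta(S)\ge2(s-1)+1$, and \eqref{H} holds for $S$.

A separable variable with $\kappa_j<s$ either has $r_j(S)>\kappa_j$ or is uniform on $S$. It therefore contributes at least $\kappa_j$ to $\Delta(S)+\nu(S)$. This sum is thus at least $\kappa(\mu)$ if no variable has $\kappa_j\ge s$, and at least $(s-1)+(m+2)$ if exactly one does. Both bounds are at least $2s+1$.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
In (a) and (b), regularity excludes short curves by Appendix~\ref{app:path}.

\medskip\noindent\textbf{Part (a).}
Choose $b_0,\dots,b_m\in\R^3$, any three independent and not all on a conic. Choose $c_0,\dots,c_m$ spanning $\R^{m-2}$ with $\sum_kb_k\otimes c_k=0$. Any $m-2$ of the $c_k$ are independent. In each space, use coordinate functionals close to a single functional that vanishes on none of the vectors. After rescaling, all $b_k,c_k$ are strictly positive probability vectors, and
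\[
\sum_{k=0}^m\gamma_k\,b_k\otimes c_k=0,\qquad\gamma_k\ne0 .
\]
The relations among the $c_k$ are exactly $(\gamma_k\ell(b_k))_k$, with $\ell$ a linear form. Since $\sum_k\gamma_k=0$, we may assume $\gamma_0<0<\gamma_1$.

Take a basis $a_1,\dots,a_m$ of $\R^m$ consisting of strictly positive vectors of total mass one, with $a_1$ very small. Put $a_0=0$. Then
\[
\mu=\sum_{k=1}^ma_k\otimes b_k\otimes c_k=\sum_{k\ne1}\Big(a_k-\frac{\gamma_k}{\gamma_1}a_1\Big)\otimes b_k\otimes c_k
\]
gives two different positive representations. The first has $(\kappa_1,\kappa_2,\kappa_3)=(m,3,m-2)$.

To prove regularity, suppose $\sum_{k=1}^m(a_k'\otimes b_k\otimes c_k+a_k\otimes M_k)=0$, with $M_k\in b_k\otimes\R^{m-2}+\R^3\otimes c_k$. Write $a_l'=\sum_k\eta_{kl}a_k$. Then $M_k+\sum_l\eta_{kl}b_l\otimes c_l=0$ for each $k$. Apply independent forms $\ell_1,\ell_2$ that vanish at $b_k$. This gives relations among $c_1,\dots,c_m$. So there are forms $\ell_1',\ell_2'$ vanishing at $b_0$ with $\eta_{kl}\ell_i(b_l)=\gamma_l\ell_i'(b_l)$ for $l\ne0,k$. The quadratic form $\ell_1\ell_2'-\ell_2\ell_1'$ vanishes at every $b_l$, so it is zero. Hence $(\ell_1',\ell_2')$ is a constant multiple of $(\ell_1,\ell_2)$, and evaluation at $b_0$ shows that the constant is zero. Thus $\eta_{kl}=0$ for $l\ne k$. Since the $a_k$ are independent, each summand of the relation vanishes.

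\medskip\noindent\textbf{Part (b).}
We use a cuspidal version of the elliptic curves in \cite{BC13}. Choose $0<t_1<t_1'<\dots<t_m<t_m'<1$. Choose $u_1,\dots,u_m\in(0,1)$ generic subject to $2\sum_ju_j=\sum_k(t_k+t_k')$. Put $f_j(t)=(t-u_j)^2$ and $f=(f_1,\dots,f_m)$.

For a set $J$ of $n\ge1$ variables, the multilinear polynomials in $(f_j)_{j\in J}$ span
\[
H_J=\cP_{2n-2}(t)\oplus\R\prod_Jf_j .
\]
This follows by induction, since omitting two different variables gives two different hyperplanes of $\cP_{2n-2}(t)$. A monic polynomial of degree $2n$ lies in $H_J$ exactly when its roots sum to $2\sum_Ju_j$.

In particular, $\omega=\prod_k(t-t_k)(t-t_k')$ lies in $H_{[m]}$. Hence $\sum_{\omega(z)=0}h(z)/\omega'(z)=0$ for all $h\in H_{[m]}$. The signs of $\omega'$ alternate. So the mixture with marginals $\Bern(f_j(t_k))$ and weights proportional to $1/|\omega'(t_k)|$ equals the corresponding mixture built from the $t_k'$. All variables are separable, and the components overlap.

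A relation among the $\cT_k$ means that $\sum_k(a_kF+v_k\cdot\nabla F)(f(t_k))=0$ for every multilinear $F$. Take $F=QG$, where $Q$ involves three variables and vanishes on the curve $f$, and $G$ involves the other $m-3$ variables. The functions $G\circ f$ take arbitrary values at $t_1,\dots,t_m$. This holds by degree for $m\ge7$, and by genericity for $m=6$. Hence $v_k\cdot\nabla Q(f(t_k))=0$ for every $k$.

The polynomials $Q$ form a space of dimension $8-6=2$ and have no cubic term. In these three variables, the curve is a parabola. One $Q$ is the equation of its plane, and it involves all three variables. An independent $Q$ is multilinear, so it is not divisible by the first. It therefore restricts on the plane to the equation of the parabola. Thus $v_k$ is tangent to the curve in every three variables, and $v_k=b_kf'(t_k)$ for some $b_k$.

The relation now reads $\sum_k(a_kh(t_k)+b_kh'(t_k))=0$ for all $h\in H_{[m]}$. This space has dimension $2m$ and does not contain $\prod_k(t-t_k)^2$. So it interpolates arbitrary values and derivatives at the $t_k$, and all $a_k,b_k$ vanish.

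\medskip\noindent\textbf{Without overlap.}
Take $m=3$, $d=4$, and the components $\Bern(p)^{\otimes4}$ with $p\in\{0,\frac12,1\}$. Corollary~\ref{cor:main} applies, and $P_j(\zeta)=(1-\zeta)\delta_0+\zeta\delta_1$ is a short curve. The matrix of $\mu$ with two variables on each side has rank three, and its columns span the symmetric $2\times2$ arrays. In any three-component representation, each component therefore has equal marginals. The mixing distribution of $p$ has the same first four moments as the given one, so it integrates $p(1-p)(p-\frac12)^2$ to zero. It is thus supported on $\{0,\frac12,1\}$, and its moments determine the weights. The mixture is identifiable.\qed

\end{document}
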